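\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}

\begin{document}

\title{Two Powell moves suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scharlemann reduced Powell's five proposed generators for the genus $g$ Goeritz group of $S^3$ to four, and a recent preprint of Iguchi proves that these four generate. We show that for $g\geq 3$ a second of Powell's elements is redundant, and that none of the remaining three can be omitted. If products are allowed, then in every genus $g\geq 2$ Powell's rotation and one other element suffice. Both results are best possible.
\end{abstract}

\maketitle

Draw the genus $g\geq 2$ Heegaard surface $T$ of $S^3=A\cup_T B$ as a round sphere with standard genus $1$ summands $H_1,\dots,H_g$ evenly spaced along its equator. Each $H_i$ has a meridian $a_i$, which bounds a disk in $A$, and a longitude $b_i$, which bounds a disk in $B$. The Goeritz group $\calG_g$ consists of the isotopy classes of orientation-preserving homeomorphisms of the pair $(S^3,A)$. Powell \cite{Po} singled out five of its elements (see also \cite[Section 2]{Sc3}):
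\begin{itemize}
\item the \emph{flip} $D_\omega$ gives $H_1$ a half-twist;
\item the \emph{rotation} $D_\eta$ has order $g$ and carries each $H_i$ to $H_{i+1}$;
\item the \emph{exchange} $D_{\eta_{12}}$ interchanges $H_1$ and $H_2$, matching their oriented meridians and longitudes as $D_\eta$ does;
\item the move $D_\nu$ carries $H_1$ around the meridian of $H_2$;
\item the \emph{eyeglass twist} $D_\theta$ slides a foot of the first handle along the longitude of the second.
\end{itemize}
They generate the group $\calP_g\subset\calG_g$ of \emph{Powell moves}.

Scharlemann \cite{Sc2} showed that $D_\nu$ is a consequence of $D_\omega$, $D_{\eta_{12}}$ and $D_\theta$. The Powell Conjecture, that $\calP_g=\calG_g$, is proved for $g=2$ in \cite{Go, Sc1}, for $g=3$ in \cite{FS, CKL}, and for all $g\geq3$ in Iguchi's preprint \cite{Ig}. This gives four generators for $\calG_g$, which appears to be the smallest number known for any $g\geq 3$. Here we find the exact minimum, in two senses. For $g\geq 3$, a subset of Powell's five elements generates $\calP_g$ if and only if it contains $D_\omega$, $D_\eta$ and $D_\theta$ (Theorem \ref{thm:three}). For $g\geq 2$, the group $\calP_g$ is generated by $D_\eta$ and a single further element (Theorem \ref{thm:two}). On the way we show that $\calP_g$ has abelianization $\mathbb Z/2$ when $g\geq 3$. None of the proofs uses the Powell Conjecture; it is needed only to replace $\calP_g$ by $\calG_g$ in the statements.

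The first two lemmas below have pictorial forerunners in \cite[Section 4]{Sc3}. There Scharlemann builds one eyeglass twist out of others with the help of an extra summand, and factors an exchange into three eyeglass twists, a flip and a move like $D_\nu$. That factorization involves two different eyeglasses, in which the two summands play opposite roles. The additional point behind Theorem \ref{thm:three} is that the second twist can be made from the first without any exchange, by going the long way around the equator. Theorem \ref{thm:two} is the analogue of the theorems of Wajnryb \cite{Wa} and Korkmaz \cite{Ko} for the mapping class group. Pairing a rotation with a product of commuting elements is a familiar device in that subject; see for example \cite{ABGPY}.

\medskip

We will need exact relations, so we work with formulas. Restriction embeds $\calG_g$ in the mapping class group of $T$, and a mapping class is determined by its outer action on $\pi_1(T)$ \cite[Chapter 8]{FM}. Put the base point at a pole of the sphere, write $\bar u$ for the inverse of a loop $u$, and choose based meridians and longitudes so that
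\[
\pi_1(T)=\langle a_1,b_1,\dots,a_g,b_g \mid s_1s_2\cdots s_g\rangle,\qquad s_i=b_i\bar a_i\bar b_ia_i,
\]
where $s_i$ encircles $H_i$. Indices are read mod $g$ and maps are composed from right to left. We use the same letter for an automorphism and its mapping class. The Dehn twist about $u$ is written $t_u$, with handedness such that $t_{a_i}(b_i)=b_i\bar a_i$ and $t_{b_i}(a_i)=b_ia_i$. Define the following automorphisms, where generators not mentioned are fixed:
\begin{align*}
\eta&:\quad a_i\mapsto a_{i+1},\quad b_i\mapsto b_{i+1}\quad\text{for all } i,\\
q_i=t_{a_i}t_{b_i}t_{a_i}&:\quad a_i\mapsto b_i,\quad b_i\mapsto b_i\bar a_i\bar b_i,\\
\omega_i=q_i^2&:\quad a_i\mapsto s_i\bar a_i,\quad b_i\mapsto s_i\bar b_i,\\
\sigma_i&:\quad a_i\mapsto s_ia_{i+1}\bar s_i,\quad b_i\mapsto s_ib_{i+1}\bar s_i,\\
&\phantom{:}\quad\ a_{i+1}\mapsto a_i,\quad b_{i+1}\mapsto b_i .
\end{align*}
Thus $\omega_i$ is the flip of $H_i$, and $\sigma_i$ is the exchange of $H_i$ and $H_{i+1}$. The quarter-turns $q_i$ do not lie in $\calG_g$ and serve only for bookkeeping. They commute with each other and fix every $s_j$. Conjugation by $\eta$ raises all indices by one. Conjugation by $\sigma_i$ interchanges $q_i$ and $q_{i+1}$ and fixes the other $q_j$. The formulas also give
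\begin{equation}\label{eq:braid}
\omega_i^2=t_{s_i},\qquad \sigma_i^2\omega_i^2\omega_{i+1}^2=t_{s_is_{i+1}},\qquad \eta=\sigma_1\cdots\sigma_{g-1}\omega_g^2 .
\end{equation}
(As automorphisms, the two sides of the last equation differ by conjugation by $s_1$.)

When $u$, $v$ and $uv$ represent the boundary curves of a pair of pants, put
\[
E(u,v)=E(v,u)=t_{uv}t_u^{-1}t_v^{-1},\qquad\text{so that}\quad fE(u,v)f^{-1}=E(f(u),f(v)).
\]
For $i\neq j$ let $\theta_{ij}=E(a_i,b_j)$, and abbreviate $\theta_{12}$ to $\theta$. Explicitly,
\[
\theta:\quad a_1\mapsto a_1b_2a_1\bar b_2\bar a_1,\quad b_1\mapsto b_1a_1\bar b_2\bar a_1,\quad a_2\mapsto a_1a_2,\quad b_2\mapsto a_1b_2\bar a_1 .
\]
Any map that fixes $a_i$ and $b_j$ commutes with $\theta_{ij}$. In particular $q_k$ and $\omega_k$ do so if $k\notin\{i,j\}$, and $\theta_{k,k+1}$ does so if $k,k+1\notin\{i,j\}$.

Sliding a foot of the first handle along $b_2$ acts on $T$ as $t_{a_1b_2}t_{b_2}^{-1}t_{a_1}^n$ for some $n$, and only $n=-1$ preserves the span of the longitudes in $H_1(T)$. So we may take
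\[
D_\omega=\omega_1,\qquad D_\eta=\eta,\qquad D_{\eta_{12}}=\sigma_1,\qquad D_\theta=\theta,
\]
and by \cite{Sc2} these four generate $\calP_g$. Other readings of Powell's pictures may invert a generator, conjugate $D_\theta$ by flips, or multiply $D_{\eta_{12}}$ by squares of flips. Such changes affect neither $\calP_g$ nor Theorem \ref{thm:three}.

Two more families of relations will be used. First, $q_1q_2^{-1}$ sends $a_1$ to $b_1$ and $b_2$ to $a_2$, so it conjugates $\theta_{12}$ to $\theta_{21}$. Hence the element $Q=q_1\cdots q_g$, which commutes with $\eta$, satisfies
\begin{equation}\label{eq:Q}
\begin{aligned}
Q\theta_{12}Q^{-1}&=\omega_2\theta_{21}\omega_2^{-1}, &\qquad Q\theta_{21}Q^{-1}&=\omega_1\theta_{12}\omega_1^{-1},\\
Q^{-1}\theta_{12}Q&=\omega_1^{-1}\theta_{21}\omega_1, & Q^{-1}\theta_{21}Q&=\omega_2^{-1}\theta_{12}\omega_2 .
\end{aligned}
\end{equation}

Second, cut $T$ along one of $a_i$, $b_i$ for each $i$. The result is a sphere with $2g$ holes, and the factorizations
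\[
s_i=\omega_i(a_i)\cdot a_i=b_i\cdot\omega_i^{-1}(b_i)
\]
express $s_1\cdots s_g$ as a product of $2g$ loops, one around each hole. Suppose $u,v,w$ are disjoint blocks of consecutive factors, occurring in this order. The lantern relation \cite[Section 5.1]{FM} reads
\begin{equation}\label{eq:lantern}
t_ut_vt_wt_{uvw}=t_{uw}t_{uv}t_{vw}=t_{vw}t_{uw}t_{uv}.
\end{equation}
Each twist on the left commutes with all the others, so
\begin{equation}\label{eq:split}
E(u,vw)=E(u,w)E(u,v),\qquad E(uv,w)=E(v,w)E(u,w).
\end{equation}
This is the known rule for splitting a lens of an eyeglass; see \cite{FS, CZ}. Applying it to the factorizations of $s_2$ and $s_1$ gives
\begin{equation}\label{eq:nu}
\nu:=E(a_1,s_2)=\omega_2^{-1}\theta\omega_2\theta,\qquad \sigma_1^2=E(s_1,s_2)=\nu\,\omega_1\nu\omega_1^{-1}.
\end{equation}
The first of these is a form of the relation found in \cite{Sc2}.

\begin{lemma}\label{lemma:comm}
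If the distinct indices $i,j,k$ occur in this cyclic order, then
\[
\theta_{ik}=\theta_{jk}^{-1}\,\theta_{ij}\,\theta_{jk}\,\theta_{ij}^{-1}.
\]
Consequently $\theta_{21}$ lies in the subgroup $\langle\eta,\theta\rangle$.
\end{lemma}

\begin{proof}
After conjugating by a power of $\eta$ we have $1=i<j<k\leq g$. The automorphism $(\sigma_{j-1}^{-1}\cdots\sigma_2^{-1})(\sigma_{k-1}^{-1}\cdots\sigma_3^{-1})$ carries the generators with indices $1,2,3$ to those with indices $1,j,k$, so we may assume that $j=2$ and $k=3$. Now $\theta_{23}$ fixes $a_1$ and sends $b_2b_3$ to $b_2a_2\bar b_3\bar a_2\cdot a_2b_3\bar a_2=b_2$. By \eqref{eq:split},
\[
\theta_{23}^{-1}\theta_{12}\theta_{23}=E(a_1,b_2b_3)=\theta_{13}\theta_{12},
\]
which is the formula.

The subgroup $\langle\eta,\theta\rangle$ contains every $\theta_{j,j+1}$. By the formula it contains in turn $\theta_{13},\theta_{14},\dots,\theta_{1g}$, and so also $\eta\theta_{1g}\eta^{-1}=\theta_{21}$.
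\end{proof}

\begin{lemma}\label{lemma:phi}
The element $\phi=\theta_{12}\,\omega_2\,\theta_{21}\,\omega_1$ satisfies
\[
\phi\,\theta=\omega_1\sigma_1\qquad\text{and}\qquad \phi^3=t_{s_1s_2}.
\]
\end{lemma}

\begin{proof}
Let $q=q_1q_2$. Since $\theta_{21}=q_1q_2^{-1}\theta q_2q_1^{-1}$, we have $\phi=(\theta q)^2$. Write $a,b,c,d$ for $a_1,b_1,a_2,b_2$, and $s$ for $s_1=b\bar a\bar ba$. The table lists the images of these four generators; all others are fixed.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
 & q & \theta & \theta q & \phi=(\theta q)^2 & \phi\theta\\ \hline
a & b & ada\bar d\bar a & ba\bar d\bar a & bc\bar b & sc\bar s\\
b & b\bar a\bar b & ba\bar d\bar a & b\bar a\bar b & sd\bar b & sd\bar s\\
c & d & ac & ad\bar a & b\bar c\bar a\bar b & s\bar a\\
d & d\bar c\bar d & ad\bar a & ad\bar a\bar c\bar d\bar a & b\bar c\bar a\bar bac\bar b & s\bar b
\end{array}
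\]
Each of the last three columns comes from earlier ones by substitution and free reduction. The last column is $\omega_1\sigma_1$, which proves the first equation. Therefore $(\theta q)^3=\omega_1\sigma_1q$. Since $q$ commutes with $\sigma_1$ and $q^2=\omega_1\omega_2$, equation \eqref{eq:braid} gives
\[
\phi^3=(\omega_1\sigma_1q)^2=\sigma_1^2\omega_1^2\omega_2^2=t_{s_1s_2}. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:three}
Let $g\geq 3$. Both $D_{\eta_{12}}$ and $D_\nu$ are consequences of $D_\omega$, $D_\eta$ and $D_\theta$. Moreover, a subset of Powell's five elements generates $\calP_g$ only if it contains all of $D_\omega$, $D_\eta$ and $D_\theta$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:phi},
\[
D_{\eta_{12}}=\omega_1^{-1}\,\theta_{12}\,\omega_2\,\theta_{21}\,\omega_1\,\theta_{12}.
\]
Here $\omega_2=\eta\omega_1\eta^{-1}$, and $\theta_{21}\in\langle\eta,\theta\rangle$ by Lemma \ref{lemma:comm}. So $D_{\eta_{12}}$ lies in $\langle D_\omega,D_\eta,D_\theta\rangle$, and then so does $D_\nu$ by \cite{Sc2}.

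For the second statement, consider the outer action on the free group $F=\pi_1(A)$ with basis $b_1,\dots,b_g$, and the action on its abelianization $L$. The rotation and the exchange permute the basis, the flip inverts $b_1$, and $D_\theta$ sends $b_1$ to $b_1\bar b_2$. The move $D_\nu$ acts trivially, since it is a product of Dehn twists about curves that bound disks in $A$. Every generator except $D_\eta$ fixes $b_3\in L$, so $D_\eta$ cannot be omitted. Every generator except $D_\theta$ acts on $L$ by a signed permutation matrix, so $D_\theta$ cannot be omitted.

To treat $D_\omega$ we use a standard crossed homomorphism (compare \cite{Sa}). For $f\in\operatorname{Aut}(F)$, let $J(f)\in\mathbb Z[L]$ be the determinant of the abelianized matrix of Fox derivatives $\partial f(b_j)/\partial b_i$. The chain rule \cite{Fo} gives $J(fh)=J(f)\cdot f_*J(h)$. So $J(f)$ is a unit of $\mathbb Z[L]$, and hence equals, up to sign, a group element $\kappa(f)\in L$. In additive notation,
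\[
\kappa(fh)=\kappa(f)+f_*\kappa(h).
\]
It follows that $N=\{f:\kappa(f)\in(g-1)L\}$ is a subgroup of $\operatorname{Aut}(F)$.

Conjugation by $b_i$ has $J=b_i^{g-1}$, so $N$ contains the inner automorphisms. Permutations of the basis and the maps $b_1\mapsto b_1b_2^{\pm1}$ have $J=\pm1$, so they too lie in $N$. (If $D_\theta$ is drawn so as to act by $b_1\mapsto b_2^{\pm1}b_1$, use the basis $\bar b_1,\dots,\bar b_g$ instead.) Thus every product of $D_\eta$, $D_{\eta_{12}}$, $D_\nu$, $D_\theta$ and their inverses acts by an element of $N$. But the flip has $\kappa=-b_1$, which is not in $(g-1)L$ because $g\geq3$.
\end{proof}

Getting down to two generators requires a little information about the commutator subgroup $\calP_g'$. Let $\det:\calP_g\to\{\pm1\}$ be the determinant of the action on $H_1(A)$, and put $v_i=\sigma_i\omega_i^{-1}$.

\begin{lemma}\label{lemma:ab}
Let $g\geq3$.
\begin{enumerate}
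\item[(a)] $\calP_g'$ is the kernel of $\det$, so $\calP_g/\calP_g'\cong\mathbb Z/2$.
\item[(b)] The subgroup $\langle\eta,v_1\rangle$ contains every $\omega_i\omega_j^{-1}$.
\item[(c)] The subgroup $\langle\eta,v_1,\theta\rangle$ contains $\calP_g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\theta_{ij}$ are all conjugate in $\calP_g$, by means of $\eta$ and the $\sigma_k$. By Lemma \ref{lemma:comm} they therefore vanish in the abelianization. Lemma \ref{lemma:phi} then gives $[\sigma_1]=[\omega_1]$, equation \eqref{eq:nu} gives $2[\sigma_1]=0$, and \eqref{eq:braid} gives $[\eta]=(g+1)[\omega_1]$. So the abelianization is generated by $[\omega_1]$ and has order at most $2$. Finally, $\det\omega_1=-1$.

(b) Let $\Omega=\omega_1\cdots\omega_g$. Since $\omega_i$ commutes with $\sigma_j$ for $i<j<g$, equation \eqref{eq:braid} gives
\[
v_1\cdots v_{g-1}=\sigma_1\cdots\sigma_{g-1}(\omega_1\cdots\omega_{g-1})^{-1}=\eta\,(\Omega\omega_g)^{-1}.
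\]
So the subgroup contains $\Omega\omega_g$, its conjugates $\Omega\omega_i$, and their quotients.

(c) The flip $\omega_3$ commutes with $v_1$ and $\theta$. By (b), the subgroup contains $\omega_3^{\pm1}\eta\,\omega_3^{\mp1}=(\omega_3\omega_4^{-1})^{\pm1}\eta$. So $\omega_3$ normalizes the subgroup, and the two together generate $\calP_g$. Hence the subgroup is normal, with cyclic quotient.
\end{proof}

\begin{thm}\label{thm:two}
For every $g\geq2$ the group $\calP_g$ is generated by the rotation $D_\eta$ and the element
\[
x=\begin{cases}
\omega_1\phi & \text{if } g=2,\\
\phi^{-1}\omega_3 & \text{if } g=3,\\
\phi^{-1}\omega_3\sigma_3 & \text{if } g=4,\\
\theta\omega_4=D_\theta D_\eta^3D_\omega D_\eta^{-3} & \text{if } g\geq5.
\end{cases}
\]
It cannot be generated by fewer than two elements.
\end{thm}

\begin{proof}
The group is not cyclic, since $\eta$ and $\omega_1$ do not commute. Let $K=\langle\eta,x\rangle\subset\calP_g$. By the first paragraph of the proof of Theorem \ref{thm:three}, which is valid also for $g=2$, it is enough to show that $K$ contains $\theta$ and one of the flips.

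\medskip

\emph{Case $g\geq5$.} The group $K$ contains $x_i=\eta^{i-1}x\eta^{1-i}=\theta_{i,i+1}\omega_{i+3}$ for every $i$. The flips $\omega_4$ and $\omega_5$ commute with $\theta_{12}$ and $\theta_{23}$, so Lemma \ref{lemma:comm} gives
\[
x_2^{-1}x_1x_2x_1^{-1}=\theta_{13}.
\]
Hence $K$ contains every $\theta_{j,j+2}$. If $g\geq 6$ it also contains $x_3^{-1}\theta_{13}x_3\theta_{13}^{-1}=\theta_{14}$. By Lemma \ref{lemma:comm} again, if $\theta_{1j}\in K$ and $j+2\leq g$ then $\theta_{1,j+2}\in K$. Starting from $\theta_{13}$ when $g$ is odd and from $\theta_{14}$ when $g$ is even, we reach $\theta_{1g}$. So $\theta_{21}=\eta\theta_{1g}\eta^{-1}\in K$.

Now $x_{g-2}=\theta_{g-2,g-1}\omega_1$ and $x_{g-1}=\theta_{g-1,g}\omega_2$. Since $g-2\geq 3$, the first factor of each commutes with $\theta_{12}$, $\theta_{21}$, $\omega_1$ and $\omega_2$. By \eqref{eq:Q}, $K$ contains
\[
x_{g-2}^{-1}\theta_{21}x_{g-2}=\omega_1^{-1}\theta_{21}\omega_1=Q^{-1}\theta Q .
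\]
Since $Q$ commutes with $\eta$, it follows that $K$ contains $Q^{-1}\langle\eta,\theta\rangle Q$. By Lemma \ref{lemma:comm} it therefore contains
\[
Q^{-1}\theta_{21}Q=\omega_2^{-1}\theta\omega_2=x_{g-1}^{-1}\theta x_{g-1}.
\]
Thus $\theta\in K$, and $\omega_4=\theta^{-1}x\in K$.

\medskip

\emph{Case $g=4$.} Let $w=\omega_3\sigma_3=\sigma_3\omega_4$, which commutes with $\phi$. In this genus $t_{s_1s_2}=t_{s_3s_4}$, so \eqref{eq:braid} and Lemma \ref{lemma:phi} give $w^2=\phi^3(\omega_3\omega_4)^{-1}$. Also $\phi=\omega_1\sigma_1\theta^{-1}=v_1\omega_1\omega_2\theta^{-1}$. Since $x=\phi^{-1}w$, we get
\begin{align*}
x^3&=w(\omega_3\omega_4)^{-1}=v_3,\\
x^2&=\phi(\omega_3\omega_4)^{-1}=v_1\,(\omega_1\omega_3^{-1})(\omega_2\omega_4^{-1})\,\theta^{-1}.
\end{align*}
The first equation shows that $v_1\in K$. The second, with Lemma \ref{lemma:ab}(b), shows that $\theta\in K$. By Lemma \ref{lemma:ab}(a) and (c), $K$ contains the kernel of $\det$. Since $\det\eta=-1$, we conclude that $K=\calP_4$.

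\medskip

\emph{Case $g=3$.} Here $\phi$ commutes with $\omega_3$, and $\phi^3=t_{s_1s_2}=t_{s_3}=\omega_3^2$. So $x^2=\phi$ and $x^3=\omega_3$. Hence $K$ contains all the flips, the product $\sigma_1\sigma_2=\eta\omega_3^{-2}$, and the elements
\[
y_1=\omega_1^{-1}\phi=\sigma_1\theta_{12}^{-1},\qquad y_2=\eta y_1\eta^{-1}=\sigma_2\theta_{23}^{-1}.
\]
The formulas for the exchanges give $\sigma_2^{-1}\theta_{12}\sigma_2=\theta_{13}=\sigma_1\theta_{23}\sigma_1^{-1}$. Thus $y_1y_2=\sigma_1\sigma_2(\theta_{23}\theta_{13})^{-1}$, and so $\theta_{23}\theta_{13}\in K$. By Lemma \ref{lemma:comm} we have $\theta_{23}\theta_{13}=\theta_{12}\theta_{23}\theta_{12}^{-1}$, so $K$ also contains
\[
y_1(\theta_{23}\theta_{13})y_1^{-1}=\sigma_1\theta_{23}\sigma_1^{-1}=\theta_{13}.
\]
Therefore $K$ contains $\theta_{23}$ and its conjugate $\theta$.

\medskip

\emph{Case $g=2$.} Now $s_1s_2=1$, so $\phi^3=1$. Also $a_1s_2=b_1a_1\bar b_1$ is conjugate to $a_1$, so $E(a_1,s_2)=t_{s_2}^{-1}=\omega_2^{-2}$, and the first equation of \eqref{eq:nu} becomes $(\theta_{12}\omega_2)^2=1$. Thus $\phi=(\theta_{12}\omega_2)(\theta_{21}\omega_1)$ is a product of two involutions. Conjugation by $\eta$ interchanges them, so $\eta\phi\eta^{-1}=\phi^{-1}$. The element $\alpha=\omega_1^{-1}\omega_2$ is the hyperelliptic involution, which is central. So $K$ contains
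\[
x^{-1}\eta x\eta^{-1}=\phi^{-1}\omega_1^{-1}\omega_2\phi^{-1}=\alpha\phi,
\]
and hence $(\alpha\phi)^4=\phi$. It then contains $\omega_1=x\phi^{-1}$, next $\sigma_1=\eta\omega_2^{-2}$, and finally $\theta=\phi^{-1}\omega_1\sigma_1$.
\end{proof}

Since $\calP_g=\calG_g$ (for $g\geq4$ this rests on \cite{Ig}), the minimal number of generators of the Goeritz group is exactly two in every genus $g\geq2$.

The same argument applies to the handlebody group, which consists of the mapping classes of $T$ that extend over $A$. In \cite{ABGPY} this group is shown to be generated by three elements, and the question whether two suffice is left open. We can answer it for $g\geq 5$.

\begin{cor}
For $g\geq5$ the handlebody group is generated by $\eta$ and $\theta\omega_4t_{a_g}$.
\end{cor}

\begin{proof}
Suzuki \cite{Su} proved that the handlebody group is generated by the rotation, the flip, the exchange, the twist $t_{a_1}$, and the slides of a foot of the first handle along $b_2$ and along $a_2$. Up to flips and twists about the $a_i$, these slides are $\theta^{\pm1}$ and $t_{a_1a_2}^{\pm1}=\theta t_{a_2}^{\pm1}\theta^{-1}$. So it is enough to show that $K=\langle\eta,\theta\omega_4t_{a_g}\rangle$ contains $\calP_g$ and $t_{a_1}$.

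Put $x_i=\theta_{i,i+1}\omega_{i+3}t_{a_{i-1}}\in K$. The twist $t_{a_k}$ commutes with every flip, and with $\theta_{ij}$ whenever $j\neq k$. So the computations with $x_1,x_2,x_3,x_{g-2},x_{g-1}$ in the case $g\geq5$ above are unchanged, and show that $\theta_{21},\theta\in K$. By \eqref{eq:Q}, conjugating $\theta_{21}$ by $x_{g-1}$ gives $Q\theta Q^{-1}\in K$. Lemma \ref{lemma:comm} then gives $Q\theta_{21}Q^{-1}=\omega_1\theta\omega_1^{-1}\in K$, and conjugating this by $x_{g-1}$ gives $Q^2\theta Q^{-2}\in K$. By Lemma \ref{lemma:phi},
\[
\theta\,(Q\theta Q^{-1})(Q^2\theta Q^{-2})=\phi\theta(\omega_1\omega_2)^{-1}=v_1 .
\]
So $K$ contains the index two subgroup $\calP_g'$ of $\calP_g$, by Lemma \ref{lemma:ab}.

Let $\mathcal O$ be the $\calP_g$-orbit of the curve $a_g$. It is also the $\calP_g'$-orbit, since $\omega_1$ fixes $a_g$. Conjugating $\omega_4t_{a_g}\in K$ by elements of $\calP_g'$, and multiplying on the left by elements of $\calP_g'$, shows that $\omega_1t_c\in K$ for all $c\in\mathcal O$. Hence $t_c^{-1}t_{c'}\in K$ for all $c,c'\in\mathcal O$. The orbit contains every $a_i$, as well as $a_1a_2=\theta(a_2)$, $a_2a_3=\eta(a_1a_2)$, $a_1a_3=\sigma_1(a_2a_3)$ and $a_1a_2a_3=\theta(a_2a_3)$. By \eqref{eq:lantern},
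\[
t_{a_1a_2a_3}=(t_{a_1}^{-1}t_{a_1a_3})(t_{a_2}^{-1}t_{a_1a_2})(t_{a_3}^{-1}t_{a_2a_3})\in K .
\]
It follows that $\omega_1\in K$, so $K$ contains $\calP_g$ and $t_{a_1}$.
\end{proof}

\end{document}
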